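\documentclass[aps,prd,11pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\RR{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\FP{\mathrm{FP}}
\newcommand\WT{\mathrm{W}}
\newcommand\Ob{\mathcal{O}}
\newcommand\Con{\mathcal{C}}
\newcommand\Ein{\mathcal{G}}

\begin{document}

\title{Parent theories for general relativity and unimodular gravity:\\ A general no-go theorem and a second obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parent theory of general relativity (GR) and unimodular gravity (UG) would be a gauge theory that reduces to each of them in a suitable gauge. Garc\'ia-Moreno and Jim\'enez Cano argued that there is none by examining the natural Stueckelberg extensions of the two theories, and they attributed the failure to the global degree of freedom of UG. We prove nonexistence for all local parents, whatever their fields, gauge group and gauge conditions, in both the linear and the nonlinear theory. For free fields we solve the general problem: two theories have a parent if and only if certain Hermitian modules are isometric. In particular, linearized gravity with arbitrary extra fields and higher derivatives shares a parent with its unimodular version exactly when it has a Weyl-like gauge symmetry. We then show that the global degree of freedom is not the only obstruction. Fierz-Pauli is not even a consistent truncation of a theory that reduces to linearized UG, so supplying the missing mode as a decoupled sector does not help. We prove a nonlinear counterpart of this result at zero cosmological constant.
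\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{Sec:Introduction}

General relativity (GR) and unimodular gravity (UG) describe the same gravitons with different gauge groups. GR is invariant under all diffeomorphisms, and its cosmological constant $\Lambda$ is a coupling. UG is invariant under volume-preserving diffeomorphisms and Weyl rescalings, and its $\Lambda$ is an integration constant~\cite{HT,Review}. On flat spacetime they linearize to the Fierz-Pauli and WTDiff theories~\cite{ABGV}. Both actions can be obtained by inserting gauge conditions into a single dilaton action~\cite{Gielen}, which suggests that they might be two gauges of one ``parent theory.''

Garc\'ia-Moreno and Jim\'enez Cano~\cite{GJ} argued against this possibility. They call a gauge fixing \emph{legal} when it gives the same dynamics whether it is imposed before or after varying the action. They added Stueckelberg fields to GR and to UG, and found in each case that the gauge leading to the other theory is illegal, because it creates or destroys the integration constant. Their analysis treats one extension of each theory and one such gauge in each extension. It leaves open whether other fields or other gauges could succeed, and whether the integration constant is the only obstacle.

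Two lines of work bear on these questions. The first studies a given gauge condition inserted in a given action~\cite{Pons}. A complete gauge fixing is known to be harmless~\cite{MST}, and the new solutions of a restricted theory such as UG have been traced to the rank deficiency of an operator built from the restriction~\cite{BN}. These results do not say whether an illegal gauge fixing can be circumvented inside a larger theory. The second line is cohomological. Local conservation laws are unchanged by local field redefinitions and by the elimination of auxiliary fields~\cite{BBH}, and UG has lower-degree conservation laws that GR lacks~\cite{ES} (see also~\cite{KL}). This separates the two theories under those operations. It does not by itself cover the gauge fixings of~\cite{GJ}, where reaching the gauge may require solving differential equations. Most recently, UG has been described as a deformation of the direct sum of GR and a topological sector~\cite{DDG}. Such a direct sum already has one global degree of freedom, so a count of these cannot tell it from UG.

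We prove three things.
\begin{enumerate}
\item For free fields, every legal gauge fixing undoes a Stueckelberg substitution. This gives a necessary and sufficient condition for any two free theories to have a parent (Theorem~\ref{Th:Criterion}). It also implies that a single illegal gauge fixing rules out all parents (Theorem~\ref{Th:Illegal}).
\item GR and UG have no local parent, and no finite chain of parents connects them (Theorem~\ref{Th:NoParent}). The proof is nonperturbative and does not require the parent to have an action or finitely many fields.
\item There is a second obstruction, which remains when the global degrees of freedom are matched. Fierz-Pauli is not a consistent truncation of any free theory that reduces to WTDiff (Theorem~\ref{Th:Truncation}). A nonlinear counterpart holds at $\Lambda=0$ (Theorem~\ref{Th:Torus}).
\end{enumerate}
The second item is the general form of the claim of~\cite{GJ}. To our knowledge the first and the third are new.

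Section~\ref{Sec:Linear} deals with free fields. We give the definitions in Subsec.~\ref{Subsec:Definitions}, derive the criterion in Subsec.~\ref{Subsec:Criterion}, apply it to gravity in Subsec.~\ref{Subsec:Illegal}, and find the second obstruction in Subsec.~\ref{Subsec:Second}. Section~\ref{Sec:Nonlinear} deals with the full theories. Subsections~\ref{Subsec:Constants} and~\ref{Subsec:NoParent} contain the no-go theorem, and Subsec.~\ref{Subsec:Torus} the result on truncations. Section~\ref{Sec:Conclusions} summarizes the results and their limits. Two auxiliary lemmas are proved in the appendices.

\paragraph*{\textbf{Notation and conventions.}}
Spacetime has dimension $n>3$ and signature $(-,+,\dots,+)$. Indices $a,b,\dots$ run from $0$ to $n-1$, and $i,j,\dots$ are spatial. Fields are real, bosonic and smooth. A dagger denotes the formal adjoint, with tensor indices contracted by $\eta_{ab}$. We write $D:=\RR[\partial_0,\dots,\partial_{n-1}]$, $Q$ for its field of fractions, and $\mathfrak m\subset D$ for the ideal generated by the $\partial_a$. In Sec.~\ref{Sec:Linear} an \emph{operator} is a matrix $A$ over $D$, its constant term is $A(0)$, and \emph{degree} means number of derivatives.

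\section{Linear theory: Parents of free fields}
\label{Sec:Linear}

\subsection{Free theories and legal gauge fixings}
\label{Subsec:Definitions}

A \emph{free theory} consists of finitely many fields $\phi=(\phi^1,\dots,\phi^N)$ on $\RR^n$ with an action
\begin{equation}
S[\phi]=\frac12\int\dd^nx\;\phi\cdot E\phi ,\qquad E=E^\dagger ,
\end{equation}
where $E$ is an operator of any degree. Lorentz invariance is not assumed. A \emph{gauge transformation} is a map $\phi\to\phi+K\epsilon$, where $\epsilon$ is a set of smooth functions and $K$ is an operator with $EK=0$. The direct sum $T\oplus X$ of two theories is defined by adding their actions.

The Fierz-Pauli operator is
\begin{equation}
(E_\FP h)_{ab}=\Box h_{ab}-\partial_a\partial^ch_{cb}-\partial_b\partial^ch_{ca}+\partial_a\partial_bh+\eta_{ab}\big(\partial^c\partial^dh_{cd}-\Box h\big),
\label{Eq:FP}
\end{equation}
where $h=\eta^{ab}h_{ab}$ on the right-hand side. Its values are divergence-free, and it annihilates the linearized diffeomorphisms $(K_0\xi)_{ab}:=\partial_a\xi_b+\partial_b\xi_a$. The WTDiff operator is $E_\WT=\Pi E_\FP\Pi$, where $\Pi$ is the projector onto traceless tensors.

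We say that a free theory $P$ has a \emph{legal gauge fixing} to a free theory $T$ if there are operators $\chi$ and $\pi$ such that the slice $\Sigma:=\{\phi:\chi\phi=0\}$ has the following properties.
\begin{itemize}
\item[(G1)] Every configuration of $P$ can be brought into $\Sigma$ by a gauge transformation.
\item[(G2)] Every configuration of $T$ equals $\pi\phi$ for some $\phi\in\Sigma$, and $S_P[\phi]=S_T[\pi\phi]$ for all compactly supported $\phi\in\Sigma$.
\item[(G3)] For $\phi\in\Sigma$, we have $E_P\phi=0$ if and only if $E_T\pi\phi=0$.
\end{itemize}
This is the notion used in~\cite{GJ}: the two illegal gauges studied there at the linear level satisfy (G1) and (G2) and violate (G3). The gauge condition may contain derivatives, and the parameter needed in (G1) may depend nonlocally on the fields. A \emph{parent} of $T_1$ and $T_2$ is a free theory with a legal gauge fixing to each of them.

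We need one classical result on linear differential equations~\cite{Malgrange,Oberst}.
\begin{itemize}
\item[(F)] If $A$ and $B$ are operators and every smooth solution of $A\phi=0$ on $\RR^n$ also solves $B\phi=0$, then $B=CA$ for some operator $C$.
\end{itemize}

\subsection{Every parent is a Stueckelberg theory}
\label{Subsec:Criterion}

To a free theory we attach the $Q$-vector space $V:=Q^N/\ker E$ with the nondegenerate Hermitian form $\langle u,v\rangle:=u^\dagger Ev$. The image $L$ of $D^N$ in $V$ will be called the \emph{lattice} of the theory. An \emph{isometry} of lattices is an isomorphism of $D$-modules that preserves the form. We also define
\begin{equation}
L^\#:=\{v\in V:\langle u,v\rangle\in D\ \text{for all}\ u\in L\}=\{v\in V:Ev\in D^N\},\qquad \Ob:=L^\#/L .
\end{equation}
These constructions are borrowed from the theory of integral quadratic forms, where $\Ob$ is the discriminant group~\cite{Wall}. The module $\Ob$ is finitely generated and torsion, and isometric lattices have isomorphic $\Ob$.

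The physical meaning is simple. The map $v\mapsto J=Ev$ identifies $L^\#$ with the \emph{conserved currents}, that is, the $J\in D^N$ for which $J^\dagger\phi$ is gauge invariant. It identifies $L$ with those $J$ for which $J^\dagger\phi$ is a combination of the field equations. Thus $\Ob$ is the module of local, linear, gauge-invariant observables on shell.

\begin{lemma}
\label{Lem:Stueckelberg}
If $P$ has a legal gauge fixing to $T$, there is an operator $C$ that induces an isometry $L_P\to L_T$. In particular, $S_P[\phi]=S_T[C\phi]$ for all compactly supported $\phi$.
\end{lemma}

\begin{proof}
Let the columns of $A$ generate the kernel of $\chi$ in $D^N$, and let those of $K$ generate the kernel of $E_P$. A row $w$ over $Q$ with $wA=0$ is a $Q$-linear combination of the rows of $\chi$. After multiplication by a nonzero polynomial it has the form $c\chi$ with $c$ polynomial, and it then vanishes on $\Sigma$.

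Suppose that also $wK=0$. Then $w$ vanishes on all configurations by (G1), so $w=0$. Hence the columns of $A$ span $V_P$. Similarly, if $w'\pi A=0$, a polynomial multiple of $w'$ vanishes on $\pi\Sigma$, so $w'=0$ by (G2). Hence the columns of $\pi A$ span $V_T$.

Applying (G2) to $\phi=A\epsilon$ with compactly supported $\epsilon$ gives $A^\dagger E_PA=(\pi A)^\dagger E_T\pi A$. The surjections $u\mapsto[Au]\in V_P$ and $u\mapsto[\pi Au]\in V_T$ therefore pull back the two forms to the same form. Both have its radical as their kernel, so $\iota[Au]:=[\pi Au]$ defines an isometry $V_P\to V_T$.

Applying (G3) to $\phi=A\epsilon$ with arbitrary $\epsilon$, and using (F), we obtain operators $B$ and $B'$ with
\begin{equation}
E_PA=BE_T\pi A,\qquad E_T\pi A=B'E_PA .
\end{equation}
For $z\in D^N$ the first identity gives $\langle z,Au\rangle_P=\langle B^\dagger z,\pi Au\rangle_T$ for all $u$. By nondegeneracy, $\iota[z]=[B^\dagger z]$, so $\iota L_P\subset L_T$. In the same way the second identity gives $\iota^{-1}L_T\subset L_P$. We can take $C=B^\dagger$.
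\end{proof}

So $P$ is obtained from $T$ by a local Stueckelberg substitution, although no locality was required of the transformation in (G1). The lemma also tells us exactly when a parent exists.

\begin{theorem}
\label{Th:Criterion}
Two free theories have a parent if and only if their lattices are isometric.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{Lem:Stueckelberg}. Conversely, lift an isometry $L_1\to L_2$ and its inverse to operators $\alpha$ and $\beta$ by choosing polynomial representatives for the images of the basis vectors. Then
\begin{equation}
\alpha^\dagger E_2\alpha=E_1,\qquad E_2\alpha\beta=E_2,\qquad E_2\alpha=\beta^\dagger E_1 ,
\label{Eq:Lifts}
\end{equation}
where the third identity follows from the first two. Consider the action
\begin{equation}
S_P[\phi_1,\phi_2]:=S_1[\phi_1+\beta\phi_2]=S_2[\alpha\phi_1+\phi_2].
\end{equation}
The slice $\phi_2=0$ is reached with $\delta\phi_2=\epsilon$, $\delta\phi_1=-\beta\epsilon$. On it the action is $S_1$, and the field equations are $E_1\phi_1=0$ and its consequence $\beta^\dagger E_1\phi_1=0$. This is a legal gauge fixing to $T_1$. The second form of $S_P$ shows likewise that $\phi_1=0$ is a legal gauge fixing to $T_2$.
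\end{proof}

\paragraph*{\textbf{Auxiliary and topological fields.}}
Our no-go results hold for a wider notion of parent. Call a free theory \emph{empty} if $\Ob=0$. Examples are auxiliary fields, for which $E$ is invertible over $D$, and topological theories without local observables. We say that $T_1$ and $T_2$ are \emph{relatives} if $T_1\oplus Z_1$ and $T_2\oplus Z_2$ have a parent for some empty $Z_1$ and $Z_2$.

By Theorem~\ref{Th:Criterion} this is an equivalence relation, and relatives have isomorphic $\Ob$. Eliminating auxiliary fields amounts to completing a square and dropping an empty summand. Hence any finite sequence of legal gauge fixings, invertible local field redefinitions and eliminations of auxiliary fields, each performed in either direction, leads to a relative.

\subsection{One illegal gauge fixing is enough}
\label{Subsec:Illegal}

We now show that if a theory is obtained from another by an illegal substitution, no enlargement of the field content can repair the damage.

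\begin{theorem}
\label{Th:Illegal}
Let $T$ be a free theory, and let $A$ be an operator such that every configuration of $T$ is gauge equivalent to one of the form $A\psi$. Let $T'$ be the theory with action $S_T[A\psi]$, and let $L'\subset L$ be the submodule generated by the columns of $A$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The substitution is legal: $A^\dagger EA\psi=0$ implies $EA\psi=0$.
\item[(b)] $T$ and $T'$ have a parent.
\item[(c)] $T$ and $T'$ are relatives.
\item[(d)] $L'=L$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). Add to $T$ fields $\psi$ that do not appear in the action. Then $\psi=0$ is a legal gauge fixing to $T$, and $\phi=A\psi$ is a legal gauge fixing to $T'$. This gives (b), which implies (c).

Assume (c). As in Lemma~\ref{Lem:Stueckelberg}, the columns of $A$ span $V$. Thus $L'$ is the lattice of $T'$, and
\begin{equation}
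L'\subset L\subset L^\#\subset L'^\#,\qquad \Ob'=L'^\#/L'\cong\Ob .
\end{equation}
For an irreducible polynomial $f$, let $\ell_f$ denote the length of a module after localization at the prime ideal $(f)$. (Such lengths are used in~\cite{Length} to count local degrees of freedom.) The localized ring is a discrete valuation ring, so $\ell_f$ is finite on finitely generated torsion modules. By additivity,
\begin{equation}
\ell_f(\Ob')=\ell_f(L'^\#/L^\#)+\ell_f(\Ob)+\ell_f(L/L'),
\end{equation}
and hence $\ell_f(L'^\#/L^\#)=0$ for every $f$. For $v\in L'^\#$, this means that no irreducible polynomial divides a reduced denominator of $Ev$. Therefore $Ev$ is polynomial, and $L'^\#=L^\#$.

We now have a surjection $\Ob'\to\Ob\cong\Ob'$ with kernel $L/L'$. A surjective endomorphism of a Noetherian module is injective, so (d) holds.

Finally, (d) means that $1=AC+K$ for some operators $C$ and $K$ with $EK=0$. Then $EA=C^\dagger A^\dagger EA$, which gives (a).
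\end{proof}

\paragraph*{\textbf{Gravity with arbitrary extra fields.}}
Let $T$ be any free theory of a symmetric tensor $h_{ab}$ and other fields, with a gauge symmetry under which $\delta h_{ab}=\partial_a\xi_b+\partial_b\xi_a$. The other fields may transform as well, and they may mix with $h_{ab}$ at any order in derivatives. Define the \emph{unimodular version} of $T$ by replacing $h_{ab}$ with its traceless part.

\begin{corollary}
\label{Cor:Weyl}
$T$ and its unimodular version have a parent if and only if $T$ has a gauge symmetry with a scalar parameter $\epsilon$ under which $\eta^{ab}\delta h_{ab}=\epsilon$. Otherwise they are not even relatives. In particular, Fierz-Pauli and WTDiff are not relatives.
\end{corollary}

\begin{proof}
The traceless gauge is reached by solving $2\partial^a\xi_a=-h$, so Theorem~\ref{Th:Illegal} applies. Taking the trace identifies $L/L'$ with $D/I$, where $I$ is the ideal formed by the traces of the $h_{ab}$ components of the elements of $\ker E$. Thus $L'=L$ exactly when $1\in I$, which is the stated condition. For Fierz-Pauli, $\ker E$ consists of diffeomorphisms (Lemma~\ref{Lem:FP} in Appendix~\ref{App:FP}), so $I=\mathfrak m$.
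\end{proof}

The positive case includes linearized conformal gravity and linearized dilaton gravity. This agrees with the finding of~\cite{Gielen} that unimodular dilaton gravity has no extra global mode.

\subsection{Same global degrees of freedom, still no parent}
\label{Subsec:Second}

If the integration constant were the only obstruction, it should be possible to remove it by giving Fierz-Pauli one global degree of freedom. Consider
\begin{equation}
\mathcal L_\kappa=\mathcal L_\FP+\lambda\,(\kappa h-\partial_a\tau^a),
\label{Eq:Family}
\end{equation}
where $\kappa$ is a number and the equation of $\tau^a$ makes $\lambda$ constant.

\paragraph*{\textbf{Coupled case.}}
For $\kappa\neq0$ this is the linearized Henneaux-Teitelboim theory~\cite{HT}. The redefinition $h_{ab}\to h_{ab}+(K_0\tau)_{ab}/2\kappa$ removes $\tau^a$ from the action. A shift of $\lambda$ then absorbs every term of $\mathcal L_\FP$ that contains the trace of $h_{ab}$. What remains is the WTDiff Lagrangian of the traceless part, plus the auxiliary term $\kappa\lambda h$. So this theory is a relative of WTDiff.

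\paragraph*{\textbf{Decoupled case.}}
For $\kappa=0$, the gauge invariants of the new sector are generated by $\lambda$ and $\partial_a\tau^a$, and its equations are $\partial_a\lambda=0=\partial_a\tau^a$. The module of observables of $\mathcal L_0$ is therefore $\Ob_\FP\oplus D/\mathfrak m$. Let us check that WTDiff has the same module.

We found above that $L_\FP/L_\WT\cong D/\mathfrak m$. If $v\in L_\WT^\#$, then $\partial_aE_\FP v$ is polynomial for every $a$, and so is $E_\FP v$. Thus $L_\WT^\#=L_\FP^\#$, and $\Ob_\WT\to\Ob_\FP$ is a surjection with kernel $L_\FP/L_\WT$. To split it, take $k_{ab}=x^2\eta_{ab}$, for which
\begin{equation}
(E_\FP k)_{ab}=-2(n-1)(n-2)\,\eta_{ab}.
\label{Eq:x2}
\end{equation}
A conserved current $J$ has no terms of degree below two (Lemma~\ref{Lem:FP}), so $J^\dagger k$ is a constant. This defines a $D$-linear map $L_\FP^\#\to D/\mathfrak m$. For $J=E_\FP u$ with $u$ polynomial, Eq.~\eqref{Eq:x2} shows that its value is a nonzero multiple of the trace of $u(0)$. The map therefore vanishes on $L_\WT$ and is an isomorphism on $L_\FP/L_\WT$. Hence
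\begin{equation}
\Ob_\WT\cong\Ob_\FP\oplus D/\mathfrak m .
\end{equation}

So $\mathcal L_0$ and WTDiff have isomorphic modules of observables, including the global mode. Nevertheless they have no parent. This follows from a much stronger statement. We say that $T$ is a \emph{consistent truncation} of $P$ if there is an operator $A$ such that $S_P[A\psi]=S_T[\psi]$ and $A$ maps solutions of $T$ to solutions of $P$. Unlike a gauge fixing, a truncation may discard physical degrees of freedom, whether local or global.

\begin{theorem}
\label{Th:Truncation}
Fierz-Pauli is not a consistent truncation of any relative of WTDiff. In particular, there is no free theory $X$ for which $\FP\oplus X$ and WTDiff have a parent.
\end{theorem}

\begin{proof}
Suppose that $A$ truncates a relative $P$ of WTDiff to Fierz-Pauli. By (F) there is an operator $B$ with
\begin{equation}
A^\dagger E_PA=E_\FP,\qquad E_PA=BE_\FP .
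\label{Eq:Trunc}
\end{equation}
These identities survive the addition of an empty sector to $P$. By Eq.~\eqref{Eq:Lifts} they also pass to any theory with an isometric lattice, with $A$ and $B$ replaced by $\alpha A$ and $\beta^\dagger B$. We may therefore assume that $P$ is the direct sum of WTDiff and an empty theory $Z$. Write $A=(A_\WT,A_Z)$ and $B=(B_\WT,B_Z)$. Replacing $A_\WT$ with $\Pi A_\WT$ does not affect Eq.~\eqref{Eq:Trunc}, so we take $A_\WT$ to have traceless values.

We first show that $A_\WT(0)=0$. From Eq.~\eqref{Eq:Trunc},
\begin{equation}
\Pi E_\FP A_\WT K_0=B_\WT E_\FP K_0=0 .
\end{equation}
Each column of $E_\FP A_\WT K_0$ thus has the form $f\eta_{ab}$ with $f\in D$. Its divergence $\partial_af$ vanishes, so $f=0$. By Lemma~\ref{Lem:FP}, $A_\WT K_0=K_0G$ for some operator $G$. The trace of this identity is $\partial^aG_a{}^b=0$, whose part of degree one gives $G(0)=0$. The part of degree one of the identity itself is then $A_\WT(0)K_0=0$. So $A_\WT(0)$ annihilates all tensors $p_a\xi_b+p_b\xi_a$. These span the symmetric tensors, and hence $A_\WT(0)=0$.

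Now let $J=E_\FP v$ be a conserved current of Fierz-Pauli, where $v$ has entries in $Q$. Equation~\eqref{Eq:Trunc} gives $A^\dagger BJ=J$. It also gives $B_ZJ=E_ZA_Zv$, so $B_ZJ$ is a conserved current of $Z$. As $Z$ is empty, $B_ZJ=E_Zu$ for some polynomial $u$. Using $A_Z^\dagger E_Z=E_\FP B_Z^\dagger$, we find
\begin{equation}
J=A_\WT^\dagger B_\WT J+E_\FP B_Z^\dagger u .
\label{Eq:Jsplit}
\end{equation}
Choose for $J$ the current of degree two defined by
\begin{equation}
J^\dagger h=2\partial_0\partial_1h_{01}-\partial_0^2h_{11}-\partial_1^2h_{00},
\end{equation}
which is proportional to a component of the linearized Riemann tensor. Since $A_\WT(0)=0$, the first term on the right of Eq.~\eqref{Eq:Jsplit} contains only degrees three and higher. The part of degree two therefore reads $J=E_\FP u_0$ with $u_0$ constant. It follows that $J^\dagger h$ vanishes on every Fierz-Pauli solution. This is false for the plane wave $h_{11}=-h_{22}=\cos(x^0-x^3)$.

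The last statement follows because Fierz-Pauli is a consistent truncation of $\FP\oplus X$.
\end{proof}

The two obstructions are thus independent. The first is that WTDiff has an observable which Fierz-Pauli lacks. The second is that the WTDiff solutions on which this observable vanishes cannot be parametrized locally by a Fierz-Pauli field.

Theorem~\ref{Th:Truncation} uses the constancy of the coefficients. By Eq.~\eqref{Eq:x2}, a shift $h_{ab}\to h_{ab}+c\lambda x^2\eta_{ab}$ with a suitable $c$ cancels the coupling $\kappa\lambda h$ in Eq.~\eqref{Eq:Family}. The leftover terms are proportional to $\partial_a\lambda$ after integration by parts, and they can be absorbed in $\tau^a$. This shift is not available when space is a torus. In Subsec.~\ref{Subsec:Torus} we use tori to prove a nonlinear result that allows explicit dependence on the coordinates.

\section{Nonlinear theories}
\label{Sec:Nonlinear}

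The solutions of GR satisfy $G_{ab}+\Lambda g_{ab}=0$ with $\Lambda$ fixed. UG depends on a background volume density $\omega$, and its equations say that $\tilde g_{ab}:=(\omega^2/|g|)^{1/n}g_{ab}$ has vanishing traceless Ricci tensor. On a connected open set, the Bianchi identity then makes $\tilde g$ a solution of the Einstein equations for some $\Lambda$.

It is not enough to note that UG has more metrics among its solutions than GR. In an unknown parent, the field that serves as the metric in one gauge need have no simple relation to the field that does so in the other. We need an invariant that does not refer to a metric.

\subsection{Gauge fixings and integration constants}
\label{Subsec:Constants}

A \emph{local theory} on a manifold $\mathcal M$ consists of a set of solutions on each open subset, closed under restriction, together with a gauge equivalence $\sim$ between germs of solutions. We write $\phi_x$ for the germ of $\phi$ at $x$. Since diffeomorphisms move points, germs at different points may be equivalent. We require only that an equivalence extend to nearby points:
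\begin{itemize}
\item[(N0)] If $\phi_x\sim\phi'_{x'}$ and $U'$ is a neighborhood of $x'$, then for every $y$ close enough to $x$ there is a $y'\in U'$ with $\phi_y\sim\phi'_{y'}$.
\end{itemize}
This holds for any system of differential equations whose gauge transformations combine local changes of the fields with local diffeomorphisms. In GR two germs are equivalent when they are isometric. In UG they are equivalent when their metrics $\tilde g$ are isometric, and such an isometry automatically preserves $\omega$.

We say that $P$ \emph{reduces to $T$ by gauge fixing} if there are a class $\Sigma$ of solutions of $P$, closed under restriction, and a map $\pi$ from $\Sigma$ to solutions of $T$, commuting with restriction, with the following properties.
\begin{itemize}
\item[(N1)] Every germ of a solution of $P$ is equivalent to a germ in $\Sigma$.
\item[(N2)] Every germ of a solution of $T$ is the image under $\pi$ of a germ in $\Sigma$.
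\item[(N3)] Two germs in $\Sigma$ are equivalent in $P$ if and only if their images are equivalent in $T$.
\end{itemize}
These conditions say that the gauge can be reached near each point, that the gauge-fixed equations are those of $T$, and that the residual gauge freedom is that of $T$. A \emph{local parent} of two theories is a local theory that reduces to each of them. We do not require an action, and the transformation in (N1) may depend on the solution in any way.

An \emph{integration constant} is a real function $F$ on germs of solutions that is gauge invariant and for which $x\mapsto F(\phi_x)$ is locally constant for every solution $\phi$. We assume no regularity in $\phi$. Let $\Con(T)$ be the algebra of integration constants of $T$.

\begin{lemma}
\label{Lem:Constants}
If $P$ reduces to $T$ by gauge fixing, then $\Con(P)\cong\Con(T)$.
\end{lemma}

\begin{proof}
By (N1)--(N3), the equivalence classes of germs of $P$, of $\Sigma$ and of $T$ are in bijection. Let $F$ be a function on this common set.

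If $F$ is locally constant along solutions of $P$, it is so along those in $\Sigma$. By (N2), a solution of $T$ coincides near each point with $\pi\phi$ for some $\phi\in\Sigma$. Hence $F$ is locally constant along solutions of $T$.

Conversely, suppose that $F$ is locally constant along solutions of $T$. Since $\pi$ commutes with restriction, it is so along those in $\Sigma$. Given a solution $\phi$ of $P$ and a point $x$, use (N1) to choose $\phi'\in\Sigma$ with $\phi_x\sim\phi'_{x'}$. Let $U'$ be a neighborhood of $x'$ on which $F(\phi'_{y'})$ is constant. By (N0), $F(\phi_y)$ equals this constant for all $y$ near $x$.
\end{proof}

\subsection{General relativity and unimodular gravity have no parent}
\label{Subsec:NoParent}

We must now exclude a hidden integration constant of GR that could play the role of the $\Lambda$ of UG. Such a function need not depend on finitely many derivatives of the metric, so the classification of local conservation laws does not suffice. We use instead the fact that any two Einstein metrics with the same $\Lambda$ have open pieces that occur together in one connected solution. This is Lemma~\ref{Lem:Gluing} in Appendix~\ref{App:Gluing}.

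\begin{theorem}
\label{Th:NoParent}
For each value of $\Lambda$, the integration constants of GR are the constant functions. Those of UG are the arbitrary functions of its cosmological constant. Consequently, GR and UG have no local parent, and they are not connected by any finite chain of theories in which consecutive members have a local parent.
\end{theorem}

\begin{proof}
Let $F\in\Con(\mathrm{GR})$, and represent two germs by solutions $g_1$ and $g_2$ on connected open sets. Then $F$ takes a single value $F_r$ on the germs of $g_r$. Place the connected solution of Lemma~\ref{Lem:Gluing} in a chart of $\mathcal M$. The function $F$ takes a single value on its germs as well. Some of these are isometric to germs of $g_1$ and others to germs of $g_2$, so $F_1=F_2$.

Near any point, a metric can be given the volume density $\omega$ by a change of one coordinate. The classes of germs of UG are therefore the isometry classes of germs of Einstein metrics, with all real values of $\Lambda$. An element of $\Con(\mathrm{UG})$ restricts, for each $\Lambda$, to an integration constant of GR, so it depends only on $\Lambda$. Conversely, every function of $\Lambda=(n-2)R[\tilde g]/2n$ is an integration constant.

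Thus $\Con(\mathrm{GR})$ is one-dimensional and $\Con(\mathrm{UG})$ is not. By Lemma~\ref{Lem:Constants}, a parent or a chain of parents would make them isomorphic.
\end{proof}

The theorem applies equally to any reformulation that reduces to GR or to UG in the sense of (N1)--(N3), since such a reformulation only adds a link to the chain.

\subsection{The second obstruction in the nonlinear theory}
\label{Subsec:Torus}

One might still hope to obtain GR from a parent of UG by freezing the global mode, that is, by truncating to the sector $\Lambda=0$. We now show that this cannot be done locally in the action.

We work on a slab $(-\varepsilon,\varepsilon)\times\mathbb T^{n-1}$ with coordinates $(t,x^i)$ in which $\omega=1$. This does not restrict the topology of $\mathcal M$. Indeed, $\mathbb T^{n-1}$ embeds as a hypersurface in any chart, and in a tubular neighborhood we can define $t$ by integrating $\omega$ along the transverse coordinate.

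\paragraph*{\textbf{A family of UG solutions.}}
For small $s=(s_1,s_2)$, set $s_i:=0$ for $i>2$ and $\mu:=2s_1s_2/(n-2)$. Define
\begin{equation}
g(s)=-\frac{\dd t^2}{\rho^2}+\sum_{i=1}^{n-1}e^{2\theta_i}(\dd x^i)^2,
\label{Eq:Bianchi}
\end{equation}
where
\begin{equation}
\rho^2=1+2(s_1+s_2)t+(n-1)\mu t^2,\qquad \theta_i=\int_0^t\frac{s_i+\mu t'}{\rho(t')^2}\,\dd t' .
\end{equation}
Since $\sum_i\dot\theta_i=\dot\rho/\rho$, we have $\sqrt{|g|}=1$. The expansion rates in proper time are $H_i=\rho\dot\theta_i=(s_i+\mu t)/\rho$. For a metric of this form the Ricci tensor is diagonal, and
\begin{equation}
R^i{}_i=\frac{\dd}{\dd t}\big(\rho^2\dot\theta_i\big)=\mu\quad(\text{no sum}),\qquad -G^0{}_0=\sum_{i<j}H_iH_j=s_1s_2 .
\end{equation}
Together these give $R^0{}_0=\mu$. So $g(s)$ solves UG with
\begin{equation}
\Lambda=s_1s_2 .
\label{Eq:Lambda}
\end{equation}
We have $g(0)=\eta$. On the two axes $s_1s_2=0$ the metric is flat, because one scale factor is linear in proper time and the others are constant. In UG these two curves of flat tori span a smooth surface of solutions. In GR they do not, which is an instance of the linearization instability found by Brill and Deser~\cite{BrillDeser}. We will show that every theory with GR as a consistent truncation inherits this instability.

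\paragraph*{\textbf{Truncations to GR.}}
Let $P$ have a local Lagrangian of finite order, possibly with explicit dependence on the coordinates. Its fields take values in an open subset of a vector bundle, and its Euler-Lagrange expression is $\mathcal E[\phi]$. Normalize the Einstein-Hilbert action with $\Lambda=0$ so that its Euler-Lagrange expression is $\Ein^{ab}[g]=\sqrt{|g|}\,G^{ab}$.

A \emph{consistent truncation} of $P$ to GR is a local substitution $\phi=A[g]$ that turns the action of $P$ into this action, and turns the equations of $P$ into differential consequences of the Einstein equations. Thus
\begin{equation}
(A'_g)^\dagger\,\mathcal E[A[g]]=\Ein[g],\qquad \mathcal E[A[g]]=B_g\,\Ein[g].
\label{Eq:NLTrunc}
\end{equation}
Here $A'_g$ is the linearization of $A$ at $g$, and $B_g$ is a linear differential operator whose coefficients are smooth local functions of $x$ and $g$.

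About gauge transformations we assume only that they form a group that maps smooth families of solutions to smooth families of solutions. A family of gauge transformations is called smooth if the result of applying it is jointly smooth in all parameters.

\begin{theorem}
\label{Th:Torus}
Suppose that $P$ contains the solutions of UG on the slab, in the sense that there is a map $\Phi$ from unimodular Einstein metrics to solutions of $P$ that preserves smooth families. Then $P$ has no consistent truncation $A$ to GR with $\Lambda=0$ such that, for flat unimodular $g$,
\begin{equation}
A[g]=\gamma_g\Phi[g]
\label{Eq:Agree}
\end{equation}
with a gauge transformation $\gamma_g$ that depends smoothly on $g$.
\end{theorem}

A map $\Phi$ exists whenever UG follows from $P$ by a legal substitution. Condition~\eqref{Eq:Agree} says that the truncation selects the $\Lambda=0$ solutions of UG, and we need it only for the flat ones.

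\begin{proof}
Suppose that $A$ exists. Define
\begin{equation}
\psi(s):=A[g(s)],\qquad \phi(s):=\gamma_{g(s_1,0)}\,\gamma_\eta^{-1}\,\gamma_{g(0,s_2)}\,\Phi[g(s)] .
\end{equation}
Both families are smooth, and $\phi(s)$ solves $P$ for all small $s$. By Eq.~\eqref{Eq:Agree} they coincide on the two axes, so they have the same value and the same first derivatives at $s=0$.

Let $\partial_{12}$ denote $\partial^2/\partial s_1\partial s_2$ at $s=0$, and set $w:=\partial_{12}(\phi-\psi)$. Let $\mathcal E'$ be the linearization of $\mathcal E$ at $A[\eta]$. The chain rule gives
\begin{equation}
0=\partial_{12}\,\mathcal E[\phi]=\partial_{12}\,\mathcal E[\psi]+\mathcal E'w .
\label{Eq:SecondOrder}
\end{equation}
We apply $(A'_\eta)^\dagger$ to each term on the right.

For the first term, note that $\mathcal E[\psi]$ vanishes on both axes. By Eq.~\eqref{Eq:Lambda} we also have $\Ein^{ab}[g(s)]=-s_1s_2\,g^{ab}(s)$. Differentiating the first identity in Eq.~\eqref{Eq:NLTrunc} therefore yields $(A'_\eta)^\dagger\partial_{12}\,\mathcal E[\psi]=-\eta$.

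For the second term, linearize the second identity in Eq.~\eqref{Eq:NLTrunc} at $\eta$, where the linearization of $\Ein$ is $-\frac12E_\FP$. This gives $\mathcal E'A'_\eta=-\frac12B_\eta E_\FP$. Both $\mathcal E'$ and $E_\FP$ are formally self-adjoint, because they are linearized Euler-Lagrange expressions. Hence $(A'_\eta)^\dagger\mathcal E'=-\frac12E_\FP B_\eta^\dagger$.

Equation~\eqref{Eq:SecondOrder} now says that the smooth tensor $k:=B_\eta^\dagger w$ satisfies $E_\FP k=-2\eta$ on the slab. By Eq.~\eqref{Eq:FP}, the $00$ component of this equation is
\begin{equation}
\partial_j\partial_jk_{ii}-\partial_i\partial_jk_{ij}=2 .
\end{equation}
The left-hand side integrates to zero over the torus $t=0$, and the right-hand side does not.
\end{proof}

The smoothness of $\Phi$ matters. GR coupled to an $(n-1)$-form with a quadratic kinetic term can be truncated to GR by setting the form to zero, and it has solutions with $\Lambda\neq0$. There the flux is proportional to $|\Lambda|^{1/2}$, which is not smooth along the family~\eqref{Eq:Bianchi}.

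\section{Conclusions}
\label{Sec:Conclusions}

The nonexistence of a parent for GR and UG does not depend on the particular Stueckelberg fields tried in~\cite{GJ}. For free fields every parent is a Stueckelberg theory, a parent exists exactly when the two lattices are isometric, and one illegal substitution excludes all parents. In the nonlinear theory, gauge fixing preserves the algebra of integration constants, which is trivial for GR and consists of the functions of $\Lambda$ for UG.

The global degree of freedom is, however, only one of two obstructions. Fierz-Pauli with a decoupled constant has the same module of observables as WTDiff, and the two still have no parent. No other decoupled sector does better, because Fierz-Pauli is not a consistent truncation of any relative of WTDiff. The constant has to couple to gravity, as it does in the Henneaux-Teitelboim action.

All of these results are classical. Those of Sec.~\ref{Sec:Linear} assume finitely many fields and constant coefficients. Theorem~\ref{Th:NoParent} concerns the vacuum theories, and gauge fixings that hold on arbitrarily small open sets. Theorem~\ref{Th:Torus} covers only $\Lambda=0$, and only truncations that agree with UG on flat solutions. We have not determined whether a theory that reduces legally to UG can be truncated to GR with $\Lambda\neq0$.

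\appendix

\section{Gauge symmetries and currents of Fierz-Pauli}
\label{App:FP}

The following facts are standard. We include a proof because we need them with polynomial coefficients.

\begin{lemma}
\label{Lem:FP}
If $u_{ab}$ has entries in $D$ and $E_\FP u=0$, then $u=K_0\xi$ with $\xi\in D^n$. Conserved currents of Fierz-Pauli have no terms of degree zero or one.
\end{lemma}

\begin{proof}
Over $Q$, set $\xi_a:=\Box^{-1}(\partial^bu_{ab}-\frac12\partial_au^c{}_c)$ and $u':=u-K_0\xi$. Then $\partial^bu'_{ab}=\frac12\partial_au'^c{}_c$, and $E_\FP u'=0$ becomes $\Box(u'_{ab}-\frac12\eta_{ab}u'^c{}_c)=0$. Since $\Box$ is invertible in $Q$ and $n\neq2$, we get $u'=0$. For $a\neq b$, with no sums,
\begin{equation}
\partial_a\xi_a=\tfrac12u_{aa},\qquad \partial_b^2\xi_a=\partial_bu_{ab}-\tfrac12\partial_au_{bb}.
\end{equation}
The reduced denominator of $\xi_a$ thus divides both $\partial_a$ and $\partial_b^2$, so $\xi_a\in D$.

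Every affine configuration $h_{ab}=c_{ab}+c_{abc}x^c$ is pure gauge, with parameter
\begin{equation}
\xi_a=\tfrac12c_{ab}x^b+\tfrac14(c_{abc}+c_{acb}-c_{bca})x^bx^c .
\end{equation}
A conserved current therefore satisfies $J^\dagger h=0$ for all such $h$, which proves the second statement.
\end{proof}

\section{Joining two Einstein metrics}
\label{App:Gluing}

We use Rendall's solution of the characteristic initial value problem~\cite{Rendall}. Statements in arbitrary dimension can be found in Theorem~2.1 of~\cite{CP} and, with a cosmological constant, in Theorem~3 of~\cite{MPS} (see also~\cite{MS}). We need the following special case.

Let $\mathcal S\subset\RR^{n-2}$ be open, and use coordinates $(u,v,y^A)$ on $[0,\infty)^2\times\mathcal S$. The data consist of a one-form $\zeta$ on $\mathcal S$ and two smooth families $q(u)$ and $\underline q(v)$ of Riemannian metrics on $\mathcal S$, defined for small $u,v\geq0$, with $q(0)=\underline q(0)$. They obey no other constraint. For any such data and any $\Lambda$, there is a smooth solution of $G_{ab}+\Lambda g_{ab}=0$ on a neighborhood of the corner $u=v=0$ in $\{u,v\geq0\}$ with these properties:
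\begin{itemize}
\item The faces $v=0$ and $u=0$ are null, and their generators are the curves of constant $y^A$, with affine parameters $u$ and $v$.
\item The metrics induced on their sections are $\Omega^2q$ and $\Omega^2\underline q$, where $\Omega=1$ and $\partial_u\Omega=\partial_v\Omega=0$ at the corner.
\item At the corner, $g_{uv}=-1$ and the torsion one-form is $\zeta$.
\end{itemize}
Any two solutions with these properties are isometric near the corner.

\begin{lemma}
\label{Lem:Gluing}
Let $(U_1,g_1)$ and $(U_2,g_2)$ solve the Einstein equations with the same $\Lambda$. There is a solution on a connected open set $W\subset\RR^n$ such that, for $r=1,2$, some nonempty open subset of $W$ is isometric to an open subset of $(U_r,g_r)$.
\end{lemma}

\begin{proof}
In each $U_r$ choose a small spacelike $(n-2)$-dimensional ball, together with two null normal fields whose inner product is $-1$. Their geodesics generate two null hypersurfaces for a short range of the affine parameters. The induced metrics and the torsion provide data $(q_r,\underline q_r,\zeta_r)$ for which $g_r$ is a solution with $\Omega\equiv1$.

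Identify the two balls with disjoint balls $\mathcal S_1,\mathcal S_2\subset\RR^{n-2}$. Choose smooth functions $0\leq\sigma_r\leq1$ with compact support in $\mathcal S_r$ and equal to one on a smaller ball $\mathcal S'_r$. On $\RR^{n-2}$ define
\begin{equation}
q=\sigma_1q_1+\sigma_2q_2+(1-\sigma_1-\sigma_2)\,\delta,\qquad \zeta=\sigma_1\zeta_1+\sigma_2\zeta_2,
\end{equation}
where $\delta$ is the Euclidean metric, and define $\underline q$ in the same way. These are again admissible data, so they determine a solution $g$.

Let $\mathcal B$ be a bounded open ball containing $\mathcal S_1$ and $\mathcal S_2$. By compactness, $g$ is defined on $W:=(0,\varepsilon)^2\times\mathcal B$ for some $\varepsilon>0$, and $W$ is connected. Over $\mathcal S'_r$ the data of $g$ coincide with those of $g_r$. By uniqueness, the two metrics are isometric on one-sided neighborhoods of $\mathcal S'_r$. Such a neighborhood meets $W$ in a nonempty open set.
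\end{proof}

\begin{thebibliography}{99}

\bibitem{HT} M.~Henneaux and C.~Teitelboim, ``The cosmological constant and general covariance,'' Phys. Lett. B \textbf{222}, 195 (1989).

\bibitem{Review} R.~Carballo-Rubio, L.~J. Garay, and G.~Garc\'ia-Moreno, Class. Quant. Grav. \textbf{39}, 243001 (2022), arXiv:2207.08499.

\bibitem{ABGV} E.~\'Alvarez, D.~Blas, J.~Garriga, and E.~Verdaguer, Nucl. Phys. B \textbf{756}, 148 (2006), arXiv:hep-th/0606019.

\bibitem{Gielen} S.~Gielen, R.~de Le\'on Ard\'on, and R.~Percacci, ``Gravity with more or less gauging,'' Class. Quant. Grav. \textbf{35}, 195009 (2018), arXiv:1805.11626.

\bibitem{GJ} G.~Garc\'ia-Moreno and A.~Jim\'enez Cano, ``Nonexistence of a parent theory for general relativity and unimodular gravity,'' arXiv:2309.06903.

\bibitem{Pons} J.~M. Pons, ``Plugging the gauge fixing into the Lagrangian,'' Int. J. Mod. Phys. A \textbf{11}, 975 (1996).

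\bibitem{MST} H.~Motohashi, T.~Suyama, and K.~Takahashi, ``Fundamental theorem on gauge fixing at the action level,'' Phys. Rev. D \textbf{94}, 124021 (2016), arXiv:1608.00071.

\bibitem{BN} A.~O. Barvinsky and D.~V. Nesterov, ``Restricted gauge theory formalism and unimodular gravity,'' arXiv:2212.13539.

\bibitem{BBH} G.~Barnich, F.~Brandt, and M.~Henneaux, ``Local BRST cohomology in the antifield formalism: I. General theorems,'' arXiv:hep-th/9405109; ``Local BRST cohomology in Einstein--Yang--Mills theory,'' arXiv:hep-th/9505173.

\bibitem{ES} B.~M. Elfimov and A.~A. Sharapov, ``Lie and Leibniz algebras of lower-degree conservation laws,'' arXiv:2107.11261.

\bibitem{KL} I.~Yu. Karataeva and S.~L. Lyakhovich, ``Gauge symmetry of unimodular gravity in Hamiltonian formalism,'' arXiv:2203.06620.

\bibitem{DDG} I.~Dneprov, A.~Donchenko, and M.~Grigoriev, ``Topological deformations of local gauge theories: a presymplectic BV-AKSZ approach,'' arXiv:2610.24111.

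\bibitem{Malgrange} B.~Malgrange, ``Syst\`emes diff\'erentiels \`a coefficients constants,'' S\'eminaire Bourbaki, expos\'e 246 (1962/63).

\bibitem{Oberst} U.~Oberst, ``Multidimensional constant linear systems,'' Acta Appl. Math. \textbf{20}, 1 (1990).

\bibitem{Wall} C.~T.~C. Wall, ``Quadratic forms on finite groups, and related topics,'' Topology \textbf{2}, 281 (1963).

\bibitem{Length} ``Physical solutions and degrees of freedom of linear gauge systems,'' arXiv:2612.32985.

\bibitem{BrillDeser} D.~R. Brill and S.~Deser, ``Instability of closed spaces in general relativity,'' Commun. Math. Phys. \textbf{32}, 291 (1973).

\bibitem{Rendall} A.~D. Rendall, ``Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations,'' Proc. R. Soc. Lond. A \textbf{427}, 221 (1990).

\bibitem{CP} P.~T. Chru\'sciel and T.-T. Paetz, ``The many ways of the characteristic Cauchy problem,'' arXiv:1203.4534.

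\bibitem{MPS} M.~Mars, T.-T. Paetz, and J.~M.~M. Senovilla, ``Multiple Killing horizons: the initial value formulation for $\Lambda$-vacuum,'' arXiv:1905.10645.

\bibitem{MS} M.~Mars and G.~S\'anchez-P\'erez, ``Double null data and the characteristic problem in general relativity,'' arXiv:2205.15267.

\end{thebibliography}

\end{document}
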